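\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{introdefn}[introthm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ha}{\widehat{\alpha}}
\DeclareMathOperator{\supp}{supp}

\title[Duality for the abelian Rokhlin property]{A direct proof of duality for the abelian Rokhlin property}
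\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christensen, Neagu and Szab\'o that the abelian Rokhlin property and pointwise strong approximate innerness are dual properties of actions of locally compact, abelian groups on separable \cstar-algebras.
Two explicit formulas carry the approximating sequences from the algebra to the crossed product and back.
The argument uses neither Takai duality nor sequentially split $*$-homomorphisms, and it also covers the rational form of the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Duality is a basic tool for studying actions of locally compact, abelian groups on operator algebras.
An action $\alpha\colon G\curvearrowright A$ has a dual action $\ha\colon\hG\curvearrowright A\rtimes_\alpha G$, and the theorems of Takesaki \cite{Takesaki} and Takai \cite{Takai} recover $\alpha$ from $\ha$ up to stabilisation.
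A sufficiently robust property of $\alpha$ must therefore have a counterpart for $\ha$, and the problem is to recognise it.

The counterpart of the Rokhlin property is a form of approximate innerness.
This was shown by Izumi for finite abelian groups \cite[Lemma 3.8]{Izumi}, and extended to compact abelian groups in \cite[Theorem 4.27]{BS} and to partial actions of finite abelian groups in \cite{Gundelach}.
For flows, there are results of Kishimoto on Kirchberg algebras \cite{Kishimoto03,Kishimoto04} and of Masuda and Tomatsu on von Neumann algebras \cite[Theorem 4.11]{MT}.
Christensen, Neagu and Szab\'o \cite{CNS} treated all second-countable, locally compact, abelian groups by means of the following two notions.
Here $F_\infty(A)$ is Kirchberg's central sequence algebra.

\begin{introdefn}[{\cite[Definitions 2.1 and 3.1]{CNS}}]\label{defn: main}
Consider a continuous action $\alpha$ of a second-countable, locally compact, abelian group $G$ on a separable \cstar-algebra $A$.
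\begin{enumerate}[label=\textup{(\roman*)}]
\item It has the \emph{abelian Rokhlin property} if each $\chi\in\hG$ admits a unitary $u\in F_\infty(A)$ with $\widetilde{\alpha}_{\infty,h}(u)=\chi(h)u$ for all $h\in G$.
\item It is \emph{pointwise strongly approximately inner} if each $g\in G$ admits contractions $v_n\in A$ such that $v_n^*v_n\to1$ and $v_nv_n^*\to 1$ strictly, $v_nav_n^*\to\alpha_g(a)$ for all $a\in A$, and $\|\alpha_h(v_n)-v_n\|\to0$ uniformly for $h$ in compact subsets of $G$.
\end{enumerate}
\end{introdefn}

The purpose of this article is to give a direct proof of their main theorem.

\begin{introthm}[{\cite[Theorems B and 3.7]{CNS}; Theorem \ref{thm: main} below}]\label{thm: intro}
For $\alpha$ as above, either of the actions $\alpha$ and $\ha$ has the abelian Rokhlin property exactly when the other is pointwise strongly approximately inner.
The same is true for the rational versions of these properties (Definition \ref{defn: rational}).
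\end{introthm}

The proof in \cite{CNS} first recasts both properties in terms of equivariantly sequentially split $*$-homomorphisms.
This involves lifting fixed points from the multiplier algebra of $\overline{AA_\infty A}$ and an automatic continuity theorem.
It then identifies two iterated crossed products and applies the duality theorem for sequentially split maps \cite[Corollary 3.17]{BS}, which in turn rests on Takai duality.

We work with the sequences themselves.
Both properties ask for asymptotically unitary sequences with
\[
x_na-\alpha_g(a)x_n\to0\quad\text{and}\quad x_n-\chi(h)\alpha_h(x_n)\to0\qquad(a\in A,\ h\in G)
\]
strictly, the first one with $g=1$ and the second one with $\chi=1$.
We show that an arbitrary pair $(g,\chi)$ occurs in this way for $\alpha$ if and only if $(\chi,g)$ occurs for $\ha$, which settles all four implications together.
To enter the crossed product, we multiply by the canonical unitary $\lambda_g^*$.
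To return, we apply the regular representation, multiply by a fixed unitary, and compress by a vector in $L^2(G)$.
Nothing is lost in the compression, because the sequence being compressed asymptotically commutes with translations and characters, and hence with all compact operators on $L^2(G)$.
Dominated convergence takes the place of automatic continuity.
Beyond textbook facts, we quote only Szab\'o's equivariant McDuff theorem.
As in \cite{CNS}, it is needed just for the rational statement, and it does not concern dual actions.

The individual devices have earlier sources.
Multiplication by $\lambda_g^*$ is the usual first step in such dualities, as in \cite{Izumi,MT,Gundelach}; for the way back, \cite{MT} appeals to Takesaki duality.
That translations and characters produce all compact operators is the calculation behind the Stone--von Neumann theorem and Takai duality.
The compression is the one behind the stability of $F_\infty(A)$, see \cite[Corollary 1.10]{Kirchberg} and \cite[Proposition 1.9]{BS}, and our use of it is an approximate analogue of Landstad's description of $A$ inside $\M(A\rtimes_\alpha G)$ \cite{Landstad}.
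For constant sequences, pairs $(g,\chi)$ as above are familiar from the characteristic invariant of an action \cite{JT}.

\section{Preliminaries}

\subsection{Sequences of multipliers}\label{subsect: sequences}
Let $D$ be a separable \cstar-algebra.
All sequences in $\M(D)$ are assumed to be bounded.
We call two of them \emph{equivalent}, and write $x_n\approx y_n$, if $x_n-y_n\to0$ strictly.
Equivalence is preserved by adjoints, by multiplication on either side with a \emph{fixed} multiplier, and by nondegenerate $*$-homomorphisms, which we tacitly extend to multiplier algebras.

If $k\in D$ is strictly positive, then the norm $\|x\|_k=\|xk\|+\|kx\|$ induces the strict topology on bounded sets.
As the unit ball of $D$ is strictly dense in that of $\M(D)$, every sequence of contractions in $\M(D)$ is equivalent to a sequence of contractions in $D$.

A sequence is \emph{asymptotically unitary} if it consists of contractions and $x_n^*x_n\approx1\approx x_nx_n^*$.
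Among sequences of contractions, this property passes to equivalent sequences.
Indeed, the inequality $\|(1-x_n^*x_n)d\|^2\leq\|d^*d-(x_nd)^*(x_nd)\|$ shows that $x_n^*x_n\approx1$ if and only if $(x_nd)^*(x_nd)\to d^*d$ for all $d\in D$, and the same applies to $(x_n^*)$.

\begin{lemma}\label{lemma: algebra}
Given a sequence $(x_n)$ in $\M(D)$ and an automorphism $\theta$ of $D$, put $\I=\{d\in\M(D)\mid x_nd\approx\theta(d)x_n\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\I$ is a norm-closed algebra. If it contains the range of a strictly continuous unitary representation $u$ of a locally compact group, then it contains $\int f(t)u_t\,dt$ for every integrable function $f$.\label{item: closed}
\item If $D\subseteq\I$, then $\|x_nd-\theta(d)x_n\|\to0$ for all $d\in D$, and $\I=\M(D)$.\label{item: norm}
\end{enumerate}
\end{lemma}

\begin{proof}
The linear maps $\delta_n(d)=x_nd-\theta(d)x_n$ are uniformly bounded and satisfy
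\begin{equation}\label{eq: Leibniz}
\delta_n(cd)=\delta_n(c)d+\theta(c)\delta_n(d).
\end{equation}
Hence $\I$ is a closed algebra, and the rest of \ref{item: closed} is dominated convergence.
If $D\subseteq\I$, then \eqref{eq: Leibniz} gives $\|\delta_n(cd)\|\to0$ for $c,d\in D$, and every element of $D$ is such a product.
Using \eqref{eq: Leibniz} again with one factor in $D$ and the other equal to $m\in\M(D)$, we get $\delta_n(m)\approx0$.
\end{proof}

\begin{rmk}\label{rmk: central}
By definition \cite{Kirchberg}, $F_\infty(D)$ consists of the equivalence classes of sequences in $D$ with $\|x_nd-dx_n\|\to0$ for all $d\in D$.
Algebraic operations and induced actions are applied termwise.
By strict density and Lemma \ref{lemma: algebra}\ref{item: norm}, one obtains the same algebra from the sequences in $\M(D)$ with $x_nd\approx dx_n$ for all $d\in D$, which we call \emph{central}.
Since contractions lift to contractions, the unitaries of $F_\infty(D)$ are the classes of asymptotically unitary central sequences.
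\end{rmk}

\subsection{Crossed products by abelian groups}
From now on, $\alpha\colon G\curvearrowright A$ is as in Definition \ref{defn: main}, and $B=A\rtimes_\alpha G$.
Then $B$ is separable and $\hG$ is second-countable.
Groups are written multiplicatively, and $G$ is identified with the dual of $\hG$.
We regard $A$ as a nondegenerate subalgebra of $\M(B)$ and write $\lambda_h\in\M(B)$ for the canonical unitaries.
The dual action fixes $\M(A)$ and satisfies $\ha_\psi(\lambda_h)=\psi(h)\lambda_h$.

Let $\K$ be the algebra of compact operators on $L^2(G)$.
We write $L_h$ for the translation $(L_h\xi)(s)=\xi(h^{-1}s)$ and $M_f$ for multiplication by $f\in C_b(G)$, so that
\begin{equation}\label{eq: Weyl}
M_\psi L_h=\psi(h)L_hM_\psi\qquad(h\in G,\ \psi\in\hG).
\end{equation}
An operator $T$ on $L^2(G)$ is identified with $1\otimes T\in\M(A\otimes\K)$, and $\M(A\otimes\K)$ with the adjointable operators on the Hilbert module $L^2(G,A)$.
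The regular representation is the nondegenerate $*$-homomorphism $\pi\colon B\to\M(A\otimes\K)$ for which $\pi(\lambda_h)=L_h$, and $\pi(a)$ is multiplication by the function $s\mapsto\alpha_s^{-1}(a)$ for $a\in A$.
For all $y\in\M(B)$ one has
\begin{equation}\label{eq: regular}
\pi(\ha_\psi(y))=M_\psi\pi(y)M_\psi^*\quad\text{and}\quad(\alpha_h\otimes\id)(\pi(y))=L_h\pi(y)L_h^*,
\end{equation}
as one checks on $y\in A$ and $y=\lambda_s$, using that $G$ is abelian.

For a unit vector $\xi\in L^2(G)$, let $S_\xi\colon\M(A\otimes\K)\to\M(A)$ be the slice map given by the vector state of $\xi$.
It is a unital, contractive $\M(A)$-bimodule map, and it is strictly continuous on bounded sets.
In particular, it preserves equivalence, and $x_n\otimes1\approx x_n'\otimes1$ implies $x_n\approx x_n'$.

\section{The abelian Rokhlin property in terms of sequences}

In this section, we bring the two properties of Definition \ref{defn: main} into a common form.

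\begin{defn}\label{defn: type}
Let $g\in G$ and $\chi\in\hG$.
A sequence $(x_n)$ in $\M(A)$ has \emph{type $(g,\chi)$} for $\alpha$ if
\[
x_na\approx\alpha_g(a)x_n\quad\text{and}\quad x_n\approx\chi(h)\alpha_h(x_n)\qquad\text{for all }a\in A,\ h\in G.
\]
We denote by $\Lambda(\alpha)\subseteq G\times\hG$ the set of types of asymptotically unitary sequences.
\end{defn}

Equivalent sequences clearly have the same types.
No uniformity in $h$ is required here, since it can be arranged by averaging.

\begin{lemma}\label{lemma: reformulation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ has the abelian Rokhlin property if and only if $\{1\}\times\hG\subseteq\Lambda(\alpha)$.\label{item: Rokhlin}
\item $\alpha$ is pointwise strongly approximately inner if and only if $G\times\{1\}\subseteq\Lambda(\alpha)$.\label{item: inner}
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item: Rokhlin}: By Remark \ref{rmk: central}, the unitaries $u$ in Definition \ref{defn: main} are the classes of asymptotically unitary sequences of type $(1,\overline{\chi})$.

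\ref{item: inner}: For an asymptotically unitary sequence $(v_n)$, the conditions $v_nav_n^*\to\alpha_g(a)$ and $\|v_na-\alpha_g(a)v_n\|\to0$ are equivalent, as one sees by multiplying on the right by $v_n$ or $v_n^*$.
Thus the sequences in Definition \ref{defn: main} have type $(g,1)$.

Conversely, let $(x_n)$ be asymptotically unitary of type $(g,1)$.
We may assume that $x_n\in A$.
Abelian groups are amenable, so Reiter's condition \cite[Section 3.2]{Greenleaf} provides probability densities $f_m\in L^1(G)$ with $\|L_hf_m-f_m\|_1\to0$ uniformly for $h$ in compact sets.
The contractions $x_{m,n}=\int f_m(s)\alpha_s(x_n)\,ds\in A$ satisfy
\[
\|\alpha_h(x_{m,n})-x_{m,n}\|\leq\|L_hf_m-f_m\|_1.
\]
Let $k\in A$ be strictly positive.
For each fixed $m$, dominated convergence gives $\|x_{m,n}-x_n\|_k\to0$.
Hence $v_n=x_{m(n),n}\approx x_n$ if $m(n)\to\infty$ slowly enough.
Then $(v_n)$ is asymptotically unitary of type $(g,1)$, and $\|\alpha_h(v_n)-v_n\|\to0$ uniformly on compact sets.
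Lemma \ref{lemma: algebra}\ref{item: norm} and the preceding paragraph yield $v_nav_n^*\to\alpha_g(a)$.
\end{proof}

\section{Duality}

We now pass from $A$ to $B$ and back.
The first direction is a short calculation.

\begin{lemma}\label{lemma: up}
If $(x_n)$ has type $(g,\chi)$ for $\alpha$, then $y_n=\lambda_g^*x_n\in\M(B)$ has type $(\chi,g)$ for $\ha$.
If $(x_n)$ is asymptotically unitary, so is $(y_n)$.
\end{lemma}

\begin{proof}
For $a\in A$ and $h\in G$, we have
\[
y_na\approx\lambda_g^*\alpha_g(a)x_n=ay_n\quad\text{and}\quad y_n\lambda_h\approx\chi(h)\lambda_g^*\alpha_h(x_n)\lambda_h=\chi(h)\lambda_hy_n.
\]
So $y_nb\approx\ha_\chi(b)y_n$ holds for $b=a$ and $b=\lambda_h$.
By Lemma \ref{lemma: algebra}\ref{item: closed}, it holds on the closed span of the elements $a\int f(h)\lambda_h\,dh$ with $f\in L^1(G)$, which is $B$.
Moreover, $y_n=\psi(g)\ha_\psi(y_n)$ for all $\psi\in\hG$.
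The last assertion is clear.
\end{proof}

The other direction rests on the following observation, in which the action plays no role.

\begin{lemma}\label{lemma: Weyl}
Suppose that a sequence $(z_n)$ in $\M(A\otimes\K)$ satisfies $z_nL_h\approx L_hz_n$ and $z_nM_\psi\approx M_\psi z_n$ for all $h\in G$ and $\psi\in\hG$.
Then $z_n\approx S_\xi(z_n)\otimes1$ for every unit vector $\xi\in C_c(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: algebra}\ref{item: closed}, the operators $T$ on $L^2(G)$ with $z_nT\approx Tz_n$ form a norm-closed algebra $\mathcal{T}$ that contains
\[
L(f)=\int_G f(h)L_h\,dh\quad\text{and}\quad\int_{\hG}F(\psi)M_\psi\,d\psi
\]
for $f\in L^1(G)$ and $F\in L^1(\hG)$.
The second operator is multiplication by a Fourier transform.
These transforms are dense in $C_0(G)$ \cite[Theorem 1.2.4]{Rudin}, so $M_\eta\in\mathcal{T}$ for all $\eta\in C_0(G)$.
Given $\eta,\zeta\in C_c(G)$, choose $f\in C_c(G)$ equal to $1$ on $(\supp\eta)(\supp\zeta)^{-1}$.
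Then $M_\eta L(f)M_{\overline{\zeta}}\in\mathcal{T}$ has the integral kernel $\eta(s)f(st^{-1})\overline{\zeta(t)}=\eta(s)\overline{\zeta(t)}$, so it is the rank-one operator $e_{\eta,\zeta}=|\eta\rangle\langle\zeta|$.

As $\mathcal{T}$ contains all these rank-one operators, the sequence
\[
S_\xi(z_n)\otimes e_{\eta,\zeta}=e_{\eta,\xi}\,z_n\,e_{\xi,\zeta}
\]
is equivalent to both $z_ne_{\eta,\zeta}$ and $e_{\eta,\zeta}z_n$.
The operators $e_{\eta,\zeta}$ span a dense subspace of $\K$, and the claim follows.
\end{proof}

\begin{lemma}\label{lemma: down}
If $(y_n)$ has type $(\chi,g)$ for $\ha$, then there is a sequence $(x_n)$ of type $(g,\chi)$ for $\alpha$ with
\[
M_\chi^*L_g\,\pi(y_n)\approx x_n\otimes1.
\]
If $(y_n)$ is asymptotically unitary, then $(x_n)$ can be chosen so as well.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: algebra}\ref{item: norm}, the relation $y_nb\approx\ha_\chi(b)y_n$ extends to $b\in\M(B)$, in particular to $b=\lambda_h$ and to $b=a\in A$.
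Also $y_n\approx\psi(g)\ha_\psi(y_n)$.
Put $Y_n=\pi(y_n)$ and $W=M_\chi^*L_g$.
Applying $\pi$ and \eqref{eq: regular} gives the relations on the left below, while \eqref{eq: Weyl} and covariance give those on the right:
\begin{align*}
Y_nL_h&\approx\chi(h)L_hY_n, & WL_h&=\overline{\chi(h)}L_hW,\\
Y_nM_\psi&\approx\psi(g)M_\psi Y_n, & WM_\psi&=\overline{\psi(g)}M_\psi W,\\
Y_n\pi(a)&\approx\pi(a)Y_n, & W\pi(a)&=\pi(\alpha_g(a))W.
\end{align*}
By the first two rows, Lemma \ref{lemma: Weyl} applies to $z_n=WY_n$.
Thus $z_n\approx x_n\otimes1$, where $x_n=S_\xi(z_n)$ for a fixed unit vector $\xi\in C_c(G)$.

The first row and \eqref{eq: regular} show that
\[
z_n\approx\chi(h)WL_hY_nL_h^*=\chi(h)(\alpha_h\otimes\id)(z_n),
\]
and therefore $x_n\approx\chi(h)\alpha_h(x_n)$.
The third row gives $(x_n\otimes1)\pi(a)\approx\pi(\alpha_g(a))(x_n\otimes1)$.
Applying $S_\eta$ for a unit vector $\eta\in C_c(G)$, we get
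\[
x_na_\eta\approx\alpha_g(a_\eta)x_n,\quad\text{where}\quad a_\eta=\int_G|\eta(s)|^2\alpha_s^{-1}(a)\,ds.
\]
As the support of $\eta$ shrinks to the neutral element, $a_\eta$ tends to $a$ in norm.
Hence $x_na\approx\alpha_g(a)x_n$, and $(x_n)$ has type $(g,\chi)$.

Finally, let $(y_n)$ be asymptotically unitary.
Then so is $(z_n)$, hence so is the equivalent sequence of contractions $(x_n\otimes1)$, and hence so is $(x_n)$.
\end{proof}

This is all that is needed for the two properties in Definition \ref{defn: main}.
Their rational versions involve the Jiang--Su algebra $\Z$, and are handled by the case $(g,\chi)=(1,1)$ of the same lemmas.

\begin{defn}[{\cite[Definitions 2.1 and 3.1]{CNS}}]\label{defn: rational}
Call $\alpha$ \emph{equivariantly $\Z$-stable} if it is cocycle conjugate to $\alpha\otimes\id_{\Z}$.
Either property in Definition \ref{defn: main} holds \emph{rationally} for $\alpha$ if $\alpha$ is equivariantly $\Z$-stable and the property holds for $\alpha\otimes\id_{M_{p^\infty}}$ for two distinct primes $p$.
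\end{defn}

\begin{prop}[{cf.\ \cite[Proposition 3.6]{CNS}}]\label{prop: Z}
The fixed point algebras $F_\infty(A)^{\alpha}$ and $F_\infty(B)^{\ha}$ of the induced actions admit unital $*$-homomorphisms into each other.
Consequently, if one of $\alpha$ and $\ha$ is equivariantly $\Z$-stable, then so is the other.
\end{prop}

\begin{proof}
These algebras consist of the classes of sequences of type $(1,1)$.
By Lemma \ref{lemma: up}, $[x_n]\mapsto[x_n]$ is a unital $*$-homomorphism $F_\infty(A)^\alpha\to F_\infty(B)^{\ha}$.
Next, $j([x_n])=[x_n\otimes1]$ defines a unital embedding of $F_\infty(A)^\alpha$ into $F_\infty(A\otimes\K)$.
If $[y_n]\in F_\infty(B)^{\ha}$, then Lemma \ref{lemma: down} says that $(\pi(y_n))$ is central and that its class lies in the range of $j$.
So $[y_n]\mapsto j^{-1}([\pi(y_n)])$ is a unital $*$-homomorphism in the opposite direction.

The consequence follows from Szab\'o's theorem \cite[Corollary 3.8]{Szabo}: a continuous action of a second-countable, locally compact group on a separable \cstar-algebra $D$ is equivariantly $\Z$-stable if and only if there is a unital $*$-homomorphism from $\Z$ to the fixed point algebra of $F_\infty(D)$.
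\end{proof}

\begin{theorem}\label{thm: main}
For every continuous action $\alpha$ of a second-countable, locally compact, abelian group $G$ on a separable \cstar-algebra,
\begin{equation}\label{eq: flip}
\Lambda(\ha)=\{(\chi,g)\mid(g,\chi)\in\Lambda(\alpha)\}.
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the (rational) abelian Rokhlin property for $\ha$ is equivalent to (rational) pointwise strong approximate innerness of $\alpha$;
\item the (rational) abelian Rokhlin property for $\alpha$ is equivalent to (rational) pointwise strong approximate innerness of $\ha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lemma: up} and \ref{lemma: down} give the two inclusions in \eqref{eq: flip}.
Thus $\{1\}\times G\subseteq\Lambda(\ha)$ if and only if $G\times\{1\}\subseteq\Lambda(\alpha)$, and $\{1\}\times\hG\subseteq\Lambda(\alpha)$ if and only if $\hG\times\{1\}\subseteq\Lambda(\ha)$.
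By Lemma \ref{lemma: reformulation} for $\alpha$ and $\ha$, these are the non-rational statements in (i) and (ii).
For the rational ones, apply them to $\alpha\otimes\id_{M_{p^\infty}}$, whose dual action is canonically conjugate to $\ha\otimes\id_{M_{p^\infty}}$, and use Proposition \ref{prop: Z}.
\end{proof}

\end{document}
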